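\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Onto}{\mathrm{Onto}}
\newcommand{\From}{\mathrm{From}}
\newcommand{\mS}{\mathtt{S}}
\newcommand{\mP}{\mathtt{P}}
\newcommand{\mE}{\mathtt{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Hardness of Factorization with a fixed multidimensional Subshift of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jeandel and Vanier showed that in dimension $d\geq 2$ it is $\Sigma^0_3$-complete to decide
whether one given subshift of finite type (SFT) factors onto another. We show that one input is
enough: there is an SFT $U$ such that factoring onto $U$ and being a factor of $U$ are both
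$\Sigma^0_3$-complete. We then study how the complexity depends on the fixed target. Every Turing
degree above $0''$ and recursively enumerable in it occurs. The problem is $\Sigma^0_2$-hard for
every target of positive entropy and every non-minimal target with a finite orbit, and it is
$\Sigma^0_2$-complete for nontrivial full shifts.

\noindent\emph{Keywords:} Subshift of finite type, factorization, entropy, arithmetical hierarchy,
Turing degrees, tilings.
\end{abstract}

\section*{Introduction}

A subshift of finite type (SFT) consists of the colorings of $\ZZ^d$ that satisfy finitely many
local rules. An SFT $X$ factors onto an SFT $Y$ when some sliding block code maps $X$ onto $Y$.
Throughout the paper $d\geq 2$.

Jeandel and Vanier~\cite{JV12,JV15} proved that conjugacy of SFTs is $\Sigma^0_1$-complete and
that factorization is $\Sigma^0_3$-complete. Their first result holds with one of the two SFTs
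fixed in advance. In the reduction proving the second, both SFTs vary with the instance. Fixing an
SFT leads to the two problems
\[
\Onto(Y)=\{X : X\text{ factors onto }Y\},\qquad \From(X)=\{Y : X\text{ factors onto }Y\},
\]
whose inputs are SFTs. It is noted in~\cite{JV12} that $\Onto(Y)$ is $\Sigma^0_1$-complete when $Y$
is empty and $\Pi^0_1$-complete when $Y$ is a single point. Carrasco-Vargas, Hellouin de Menibus
and Pallen~\cite{CHP25} studied fixed-parameter versions of equality, conjugacy, inclusion and
embedding, and found parameters of maximal difficulty for these relations. We obtain such a
parameter for factorization, and it works on both sides:

\begin{theorem}\label{thm:main}
In every dimension $d\geq 2$ there is an SFT $U$ such that $\Onto(U)$ and $\From(U)$ are both
$\Sigma^0_3$-complete.
\end{theorem}

For any $Y$, the problem $\Onto(Y)$ is $\Sigma^0_2$ relative to the language $L(Y)$. Languages of
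SFTs take all recursively enumerable (r.e.) degrees~\cite{CHP25}, and this upper bound is reached
at each of them:

\begin{theorem}\label{thm:degrees}
For every r.e.\ set $C$ there is an SFT $U_C$ with a fixed point such that $L(U_C)$ is computable
from $C$ and $\Onto(U_C)$ is many-one equivalent to $C''$.
\end{theorem}

These targets are built for the purpose. For a prescribed target, the main case in the literature
is the full shift. Johnson and Madden~\cite{JM05} asked whether entropy at least $\log n$ is enough
to factor onto the full shift on $n$ symbols. It is not~\cite{BS09}, and even arbitrarily large
entropy does not suffice~\cite{BPS10}. We determine the exact complexity for full shifts as part of
a general statement:

\begin{theorem}\label{thm:class}
Let $Y$ be an SFT with at least two points.
\begin{enumerate}
\item If $Y$ is minimal, then $\Onto(Y)$ is complete for differences of two $\Sigma^0_1$ sets.
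\item If $Y$ is not minimal, then $\Onto(Y)$ is $\Sigma^0_2$-hard in each of these cases:
\begin{itemize}
\item[(a)] $Y$ has positive entropy;
\item[(b)] some minimal SFT has a morphism into $Y$, for instance $Y$ has a finite orbit;
\item[(c)] $Y$ has at least two, and at most countably many, minimal subshifts.
\end{itemize}
If in addition $L(Y)$ is decidable, then $\Onto(Y)$ is $\Sigma^0_2$-complete.
\end{enumerate}
\end{theorem}

In particular, it is $\Sigma^0_2$-complete to decide whether an SFT factors onto
$\{0,1\}^{\ZZ^d}$. By Sacks' jump inversion theorem, applied twice, the degrees of the sets $C''$
with $C$ r.e.\ are all the degrees above $0''$ and r.e.\ in $0''$. So, as $Y$ ranges over the
targets covered by Theorem~\ref{thm:class}, the Turing degrees of $\Onto(Y)$ are exactly these
degrees together with $0'$.

Thus the target in Theorem~\ref{thm:main} cannot be a full shift. In the plane, neither can the
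source:

\begin{theorem}\label{thm:full}
If $d=2$ and $X$ is a full shift, then $\From(X)$ is in $\Sigma^0_2$.
\end{theorem}

Theorem~\ref{thm:class} stops short of all SFTs, and we leave open whether \emph{$\Onto(Y)$ is
$\Sigma^0_2$-hard for every nonempty non-minimal $Y$}. A counterexample would have zero entropy,
would receive no morphism from a minimal SFT, and would have either one or uncountably many minimal
subshifts.

Section~\ref{S:prelim} collects definitions and the results we quote. Theorems~\ref{thm:main}
and~\ref{thm:degrees} are proved in Section~\ref{S:fixed}, Theorem~\ref{thm:class} in
Section~\ref{S:targets}, and Theorem~\ref{thm:full} in Section~\ref{S:full}.

\section{Preliminary definitions}\label{S:prelim}

\subsection{Subshifts of finite type}

A \emph{subshift} is a closed shift-invariant subset of $\Sigma^{\ZZ^d}$, with $\Sigma$ finite. It
is an \emph{SFT} if it can be defined by finitely many forbidden patterns, and \emph{effective} if
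it can be defined by an r.e.\ set of them. It is \emph{minimal} if it is nonempty and has no other
nonempty subshift. We write $e_1,\dots,e_d$ for the standard basis and $B_r=\{-r,\dots,r\}^d$. An
\emph{$r$-block} is a pattern on a translate of $B_r$.

A pattern is \emph{admissible} for an SFT if it contains no forbidden pattern, and
\emph{extensible} if it occurs in a point. The \emph{language} $L(X)$ is the set of extensible
patterns; it is $\Pi^0_1$, uniformly in $X$. Every SFT is computably conjugate to a
\emph{nearest-neighbor} SFT, whose rules involve only pairs of adjacent cells. We use this form
when convenient. Disjoint unions of SFTs are taken over disjoint alphabets.

\subsection{Factorization and entropy}

A \emph{morphism} $F\colon X\to Y$ is a continuous shift-commuting map. It has a \emph{radius} $r$:
the symbol $F(x)_z$ is a fixed function of the $r$-block of $x$ centered at $z$. A surjective
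morphism is a \emph{factor map}, and factors of SFTs are called \emph{sofic}. Let $L_n(X)$ be the
set of extensible patterns on a cube of side $n$. The \emph{entropy} of $X$ is
$h(X)=\lim n^{-d}\log|L_n(X)|$.

The \emph{lift} of a one-dimensional subshift $S$ is the set of configurations $z\mapsto s_{z_1}$
of $\ZZ^d$, for $s\in S$. It has entropy $0$. We use three known results.
\begin{itemize}
\item[(E1)] The entropy of a nonempty SFT is unchanged if one counts admissible patterns instead of
extensible ones~\cite{Fri97,HM10}.
\item[(E2)] A nonempty SFT contains nonempty SFTs of arbitrarily small entropy. A sofic shift $S$
is a factor of SFTs with entropy arbitrarily close to $h(S)$~\cite{Des06}. In particular, minimal
SFTs have entropy $0$.
\item[(E3)] The lift of an effective one-dimensional subshift is sofic~\cite{AS13,DRS12}.
\end{itemize}

\begin{lemma}\label{lem:control}
Let $(S_e)_{e\in\NN}$ be uniformly effective one-dimensional subshifts over a common alphabet, and
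let $\varepsilon>0$. There is a computable sequence of SFTs $T_e$ with $h(T_e)<\varepsilon$, with
letter-to-letter factor maps onto the lifts of the $S_e$.
\end{lemma}
\begin{proof}
Let $S$ be the set of pairs $(u,s)$, with $u\in\{0,1\}^\ZZ$, such that $s\in S_e$ whenever $u$
contains $10^e1$. This is an effective subshift. By (E3) and (E2), its lift is a factor of an SFT
$T$ with $h(T)<\varepsilon$. After recoding $T$, the factor map is letter-to-letter. Obtain $T_e$
from $T$ by requiring $u$ to be periodic with repeating word $10^e$. This adds finitely many rules,
computable from $e$.
\end{proof}

\subsection{Arithmetical hierarchy and computability}

We follow Soare~\cite{Soa87}. Hardness always refers to many-one reductions. The set of machines
that are not total is $\Sigma^0_2$-complete. For any oracle $C$, the set $\mathrm{Fin}^C$ of oracle
machines that halt on only finitely many inputs is complete for $\Sigma^0_2$ relative to $C$, hence
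many-one equivalent to $C''$. We also use the following.
\begin{itemize}
\item[(C1)] From a machine $M$ one can compute an SFT $R_M$ which is empty iff $M$
halts~\cite{Ber66,Rob71}.
\item[(C2)] Given SFTs $X,Y$ and a local map $F$, the property $F(X)\subseteq Y$ is $\Sigma^0_1$.
The property that $X$ factors onto $Y$ is $\Sigma^0_3$~\cite{JV12}.
\end{itemize}

\section{Factorization with a fixed SFT}\label{S:fixed}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
For every SFT $Y$, the problem $\Onto(Y)$ is $\Sigma^0_2$ relative to $L(Y)$.
\end{lemma}
\begin{proof}
By compactness, $Y\subseteq F(X)$ iff every block of $L(Y)$ is the image under $F$ of an admissible
block of $X$. This is $\Pi^0_1$ relative to $L(Y)$. It remains to add the $\Sigma^0_1$ condition
$F(X)\subseteq Y$ and to quantify over $F$.
\end{proof}

\subsection{Factorization with a fixed SFT is $\Sigma^0_3$-hard}

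We keep the central idea of~\cite{JV12}: a bit stored at the end of the input can be carried to the
origin of the computation by a local map only if the inputs are bounded. The new difficulty is that
all programs must live in one SFT, and a factor map may send the computations of one program to
those of another. We deal with this by counting.

We work in dimension $2$. This is enough: extend all SFTs constantly along $e_3,\dots,e_d$. Doing
so changes neither the morphisms between them nor the Turing degrees of their languages.

Fix an r.e.\ set $H\subseteq\NN^2$. A pair $(p,q)$ of positive integers is \emph{alive} if
$q=2^n\geq 2p$ for some $n$ with $(p,n)\notin H$. Consider the tapes
\begin{equation}\label{eq:tape}
\cdots a_0\,a_0\ \mS\ a_1\cdots a_1\ \mP\ a_2\cdots a_2\ \mE\ a_3\,a_3\cdots
\end{equation}
with $\mS,\mP,\mE$ at positions $0<p<q$. Fix a Turing machine which starts on $\mS$, walks right
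without writing until it meets $\mE$, and then runs forever iff $(p,q)$ is alive. We require its
head to move at every step.

The SFT $Q$ has three kinds of cells. \emph{Ground} cells all carry the same symbol. \emph{Base}
cells carry a symbol of~\eqref{eq:tape}. A base cell carrying $\mS$ is called a \emph{seed}, and
holds the head in its initial state. \emph{Sky} cells carry a tape symbol, possibly a head with its
state, and two bits. The rules are as follows.
\begin{enumerate}
\item All cells of a row have the same kind. Above ground comes ground or base. Above base or sky
comes sky.
\item Two adjacent base symbols are adjacent, in the same order, in some tape~\eqref{eq:tape}.
\item The first bit of a sky cell $z$ equals that of $z-(0,1)$, and its second bit equals that of
$z-(1,1)$. Base cells count as having both bits $0$.
\item If both bits of a sky cell are $0$, its content is computed from the three nearest cells of
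the row below by the local rule of the machine, and it does not hold the halting state. The local
rule is fixed arbitrarily on triples that contain several heads or a halted head.
\end{enumerate}

A point of $Q$ is all ground, is all sky, or has exactly one base row. In the last case all bits
are $0$, there is at most one seed, and the sky is the space-time diagram of the machine. There is
a head iff there is a seed. A point with a seed has \emph{parameters} $(p,q)$, the positions of
$\mP$ and $\mE$ relative to the seed, with the value $\infty$ for a missing marker. The parameters
that occur are the alive pairs and all pairs with $q=\infty$.

The bits are there to make the points without a base row harmless. Let
$\Pi_n=\{(i,j):|i|\leq n,\ |j-i|\leq n\}$.

\begin{lemma}\label{lem:sky}
If $w$ is an admissible pattern of sky cells on $\Pi_{n+2}$, then its restriction to $\Pi_n$ occurs
in a doubly periodic point of $Q$ which is all sky.
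\end{lemma}
\begin{proof}
Let $m=2n+5$. The translates of $\Pi_{n+2}$ by the lattice generated by $(0,m)$ and $(m,m)$ tile
the plane. Copy $w$ on each of them. Then set the first bit to $1$ on each column that meets no
translate of $\Pi_n$, and the second bit to $1$ on each diagonal that meets none. Rule 3 holds.
Rule 4 now concerns only cells in the translates of $\Pi_n$. The three cells below such a cell lie
in the same copy of $w$, so rule 4 holds too.
\end{proof}

Let $Q_\infty\subseteq Q$ be obtained by forbidding $\mE$ in base cells.

\begin{lemma}\label{lem:language}
The languages of $Q$ and $Q_\infty$ are computable from $H$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sky}, a pattern on $\Pi_n$ is extensible iff it is all ground, or extends to an
admissible sky pattern on $\Pi_{n+2}$, or occurs in a point whose base row meets $\Pi_{n+2}$. In
the last case it is determined by the height of the base row and by a segment of that row of
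computable length. A segment obeying rule 2 fails to occur in $Q$ only if it contains both $\mS$
and $\mE$, at positions that do not give an alive pair. It occurs in $Q_\infty$ iff it does not
contain $\mE$.
\end{proof}

\begin{definition}
Let $\kappa\colon\{1,2,\dots,\infty\}\to\{1,2,3\}$ be equal to $2$ except possibly at one finite
argument, and let $\beta\geq 1$. The SFT $Q(\kappa,\beta)$ is $Q$ with two labels added in the base
row. The seed carries a label in $\{1,\dots,\kappa(p)\}$, where $p$ is the first parameter. The
marker $\mE$ carries a label in $\{1,\dots,\beta\}$. An SFT has \emph{type $\kappa$} if it is the
disjoint union of some $Q(\kappa,\beta)$ and finitely many copies of $Q_\infty$. We put
\[
N_\kappa(q)=\sum_{p\,:\,(p,q)\text{ alive}}\kappa(p).
\]
\end{definition}

The next lemma says that labels at $\mE$ cannot make up for missing labels at the seed.

\begin{lemma}\label{lem:count}
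If an SFT $X$ of type $\kappa$ factors onto an SFT $Y$ of type $\kappa'$, then
$N_\kappa(q)\geq N_{\kappa'}(q)$ for all large $q$.
\end{lemma}
\begin{proof}
Let $F$ be a factor map of radius $r$, and let $q$ be large in terms of $r$ and $\kappa$. Let
$y\in Y$ have its seed at the origin and second parameter $q$, and let $F(x)=y$.

\emph{Step 1: $x$ has a seed, at a position $v$ with $|v_1|\leq 7r+3$ and $|v_2|\leq r$.}
The point $x$ is not all ground, since $y$ is not uniform. It is not all sky either. Otherwise, by
Lemma~\ref{lem:sky}, its central $r$-block would occur in a doubly periodic point of $X$, whose
image would have several seeds. So $x$ has a base row, at some height $v_2$.

If $v_2>r$, the $r$-blocks of $x$ at $(0,0)$ and $(0,-1)$ are equal. If $v_2<-r$, the $r$-blocks at
$(i,0)$ and $(i,1)$ are equal for $i$ large, as they lie in the sky and away from the head. Both
cases contradict the fact that row $0$ is the base row of $y$. Hence $|v_2|\leq r$.

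At height $t=2r+1$ the head of $y$ is at some $(i,t)$ with $|i|\leq t$, and it is not at $(i,t+1)$.
So the $r$-blocks of $x$ at these two cells differ. They lie in the sky, so one of them contains a
head. Thus $x$ has a seed, and after at most $4r+2$ steps its head is within distance $3r+1$ of
column $0$. This gives $|v_1|\leq 7r+3$.

\emph{Step 2: the second parameter of $x$ is $q$.}
Let $(p_x,q_x)$ be the parameters of $x$. The $r$-blocks of $x$ at $(q,0)$ and $(q+1,0)$ differ,
since their images do. They are far from the head, so one of the columns $q-r,\dots,q+r+1$ contains
the marker $\mP$ or $\mE$ of $x$.

Suppose it is $\mP$. Then $p_x$ is large, so $\kappa(p_x+1)=\kappa(p_x)$, and $q_x\geq 2p_x$. Let
$x'$ be the point of the same component of $X$ that has the same seed as $x$, including its
position and any label, and has parameters $(p_x+1,\infty)$. The $r$-blocks of $x'$ at $(0,0)$ and
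$(q+1,0)$ equal those of $x$ at $(0,0)$ and $(q,0)$. So $F(x')$ is a point of $Y$ with second
parameter $q+1$. This is impossible, as $q+1$ is not a power of $2$.

The marker is therefore $\mE$, and $|q_x-q|\leq 8r+4$. Both numbers are large powers of $2$, so
$q_x=q$.

\emph{Step 3: counting.}
Define the \emph{class} of a point with second parameter $q$ to be its first parameter together
with the label of its seed. There are $N_\kappa(q)$ classes in $X$ and $N_{\kappa'}(q)$ in $Y$. Let
$p\leq q/2$ be the first parameter of $y$. Up to translation, a point of $X$ in the class of $x$
differs from $x$ only in the label of $\mE$. Its image then agrees with $y$ at $(0,0)$ and $(p,0)$,
so it is in the class of $y$. Choose one point in each class of $Y$, and one preimage of each.
These preimages lie in pairwise different classes of $X$.
\end{proof}

\begin{lemma}\label{lem:onto}
Suppose that $\kappa'(e)=\kappa(e)+1$, that $\kappa'=\kappa$ elsewhere, and that only finitely many
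pairs $(e,q)$ are alive. Then $Q(\kappa,2\beta)\sqcup Q_\infty$ factors onto $Q(\kappa',\beta)$.
\end{lemma}
\begin{proof}
View a label of $\mE$ in $Q(\kappa,2\beta)$ as an element of $\{1,\dots,\beta\}$ together with a
bit. On this component the map erases the bit. In addition, if $p=e$, $q$ is finite and the bit is
$1$, it changes the label of the seed to the new label $\kappa'(e)$. This is a local rule because
such $q$ are bounded. On $Q_\infty$ the map gives the seed the label $\kappa'(e)$ if $p=e$, and the
label $1$ otherwise.

Points without the new label are obtained from $Q(\kappa,2\beta)$ with the bit, if there is one,
equal to $0$. Points with the new label are obtained with the bit $1$ if $q$ is finite, and from
$Q_\infty$ if $q=\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:degrees}]
Let $C$ be an r.e.\ set with a fixed enumeration. We number oracle machines from $1$, and assume
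that a machine reads at most the first $t$ bits of its oracle in $t$ steps. Declare
$(e,n)\notin H$ iff $n$ codes a triple $(i,\sigma,s)$, with $\sigma$ a binary word, such that:
\begin{itemize}
\item machine $e$ with oracle $\sigma$ halts on $i$ in exactly $|\sigma|$ steps;
\item $s$ is the first stage by which all positions of $1$s in $\sigma$ have entered $C$;
\item no position of a $0$ in $\sigma$ belongs to $C$.
\end{itemize}
The first two conditions are decidable, so $H$ is r.e.\ and computable from $C$. An input $i$ has
exactly one such triple if machine $e$ with oracle $C$ halts on it, and none otherwise. Hence
$e\in\mathrm{Fin}^C$ iff only finitely many pairs $(e,q)$ are alive.

Let $\kappa^-_e$ and $\kappa^+_e$ take the values $1$ and $3$ at $e$, respectively, and the value
$2$ elsewhere. Put
\[
X_e=Q(\kappa_e^-,4)\sqcup Q_\infty\sqcup Q_\infty,\qquad
U_C=Q(2,2)\sqcup Q_\infty,\qquad
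Y_e=Q(\kappa^+_e,1).
\]
The SFTs $X_e$ and $Y_e$ are computable from $e$.

If $e\in\mathrm{Fin}^C$, then Lemma~\ref{lem:onto} shows that $U_C$ factors onto $Y_e$. It also
shows that $X_e$ factors onto $U_C$, the second copy of $Q_\infty$ being mapped identically. If
$e\notin\mathrm{Fin}^C$, then
\[
N_{\kappa^-_e}(q)<N_2(q)<N_{\kappa^+_e}(q)
\]
for infinitely many $q$, and by Lemma~\ref{lem:count} neither factor map exists. So
$\mathrm{Fin}^C$ reduces to both $\Onto(U_C)$ and $\From(U_C)$.

The all-ground configuration is a fixed point of $U_C$. The language of $U_C$ is computable from
$C$ by Lemma~\ref{lem:language}. With Lemma~\ref{lem:upper}, this proves
Theorem~\ref{thm:degrees}. When $C$ is the halting problem, $\mathrm{Fin}^C$ is
$\Sigma^0_3$-complete, and Theorem~\ref{thm:main} follows from (C2).
\end{proof}

\section{Factorization onto a prescribed SFT}\label{S:targets}

We now prove Theorem~\ref{thm:class}. Its last assertion follows from hardness and
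Lemma~\ref{lem:upper}. Targets of zero entropy are handled with the following observation. Given a
distinguished symbol $0$, call a configuration \emph{finite} if it equals $0$ outside a finite set.

\begin{lemma}\label{lem:zero}
Let $G$ be a nonempty SFT whose finite points are dense, let $N$ be a minimal subshift, and let $Y$
be a subshift of entropy $0$. Every morphism $F\colon G\times N\to Y$ satisfies $F(g,b)=F(0,b)$ for
all $g$ and $b$.
\end{lemma}
\begin{proof}
The uniform configuration $0$ is in $G$, as a limit of translates of a finite point. Suppose that
the conclusion fails. Then $F(g,b)$ and $F(0,b)$ differ at the origin for some $b$ and some finite
$g$. Let $r$ be the radius of $F$. By minimality, the central $r$-block of $b$ occurs in $b$ with
bounded gaps. So we can choose a set $J$ of its occurrences which has bounded gaps, and whose
elements are as far apart as we like.

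For $J'\subseteq J$, place a copy of $g$ at each element of $J'$ and $0$ elsewhere. This gives a
point $g_{J'}$ of $G$. The symbol of $F(g_{J'},b)$ at $z\in J$ tells whether $z\in J'$. Hence
$h(Y)>0$, a contradiction.
\end{proof}

\subsection{Minimal targets}

\begin{proof}[Proof of Theorem~\ref{thm:class}(1)]
Since $Y$ is minimal, $X$ factors onto $Y$ iff $X$ is nonempty and has a morphism into $Y$. By
(C2), this is a difference of two $\Sigma^0_1$ conditions.

For hardness we place $R_M$, in nearest-neighbor form, on a deformable lattice. Deformations of
this kind are also used in~\cite{GS21}. The SFT $Z_M$ has the symbols of $R_M$ and a blank. With
distances in the maximum norm, its rules are:
\begin{itemize}
\item every $6$-block contains a nonblank cell, and distinct nonblank cells are at distance at
least $5$;
\item for each nonblank cell $z$ and each $i$, there is a nonblank cell $n_i(z)$ within distance
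$1$ of $z+6e_i$, and the symbols at $z$ and $n_i(z)$ obey the rule of $R_M$ in direction $e_i$.
\end{itemize}
The cell $n_i(z)$ is unique. The cells $n_in_j(z)$ and $n_jn_i(z)$ are within distance $4$ of each
other, hence equal. So a point of $Z_M$ yields an admissible coloring of $\NN^d$ for $R_M$. It
follows that $Z_M$ is empty if $M$ halts.

If $M$ does not halt, let $N\subseteq R_M$ be minimal. For $b\in N$ and
$\delta\colon\ZZ^d\to\{0,1\}^d$, write $b_z$ at $6z+\delta_z$ for every $z$, and blanks elsewhere.
This gives a point $\Phi(\delta,b)\in Z_M$. Suppose that $F\colon Z_M\to Y$ is a morphism. Then
$F\circ\Phi$ is a morphism into $Y$ equipped with the action of $6\ZZ^d$, which is a subshift of
entropy $0$ by (E2). By Lemma~\ref{lem:zero}, $F(\Phi(\delta,b))$ does not depend on $\delta$.
Comparing the constant maps $\delta=0$ and $\delta=e_i$ shows that this point is invariant under
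each $e_i$. But $Y$ is minimal with at least two points, so it has no fixed point. Hence $Z_M$ has
no morphism into $Y$.

Consequently $Z_M\sqcup(Y\times R_{M'})$ factors onto $Y$ iff $M$ halts and $M'$ does not. The set
of such pairs $(M,M')$ is complete for differences of two $\Sigma^0_1$ sets.
\end{proof}

\subsection{Non-minimal targets of zero entropy}

This reduction and the next start from the same subshift. For a machine $M$ with inputs $k\geq 1$,
let $K_M\subseteq\{0,1\}^\ZZ$ consist of:
\begin{itemize}
\item the sequences with at most one $1$;
\item for each $k$ on which $M$ does not halt, the periodic sequences with repeating word
$10^{k-1}$. We say that these have \emph{mode $k$}.
\end{itemize}
The subshifts $K_M$ are uniformly effective, and a sequence of $K_M$ has mode $k$ iff it contains
$10^{k-1}1$.

\begin{lemma}\label{lem:islands}
Given a nonempty SFT $Y$ and a machine $M$, one can compute a nonempty SFT $G_M$ with these
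properties. If $M$ is not total, some clopen invariant subset of $G_M$ factors onto $Y$. If $M$ is
total, the finite points are dense in $G_M$.
\end{lemma}
\begin{proof}
We cut configurations into rectangular islands, as in the boxes SFT used for instance
in~\cite{ST26}. The boundaries of the islands will check that no mode is present.

Let $\ell(z)=z_1+\dots+z_d$. By Lemma~\ref{lem:control} and a change of basis of $\ZZ^d$, we get an
SFT $T_M$ with a letter-to-letter factor map onto the configurations $z\mapsto t_{\ell(z)}$,
$t\in K_M$. Put $V=T_M\times Y$, in nearest-neighbor form. A symbol of $V$ is \emph{marked} if it
is sent to $1$.

A cell of $G_M$ is either \emph{sea}, with the symbol $0$, or \emph{land}, with a symbol of $V$. A
land cell adjacent to the sea is a \emph{shore} cell. Shore cells, and only they, also carry a bit.
The rules are:
\begin{enumerate}
\item Adjacent land cells obey the rules of $V$. If $z$, $z+e_i$ and $z+e_j$ are land, then the
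last two are both marked or both unmarked.
\item If three cells of a unit square are land, so is the fourth.
\item If $z$ and $z+e_i$ are shore cells, the bit does not decrease from $z$ to $z+e_i$. It
increases if $z+e_i$ is marked.
\end{enumerate}
The points without sea are exactly the points of $V$. An \emph{island} is a connected component of
land. By rule 2, the maximal land segments in a given direction through two adjacent land cells
have the same extent. So an island is a product $I=I_1\times\dots\times I_d$ of intervals, possibly
infinite. By rule 1, whether a cell $z\in I$ is marked depends only on $\ell(z)$. Call $m$ a
\emph{step} of $I$ if $m-1,m\in\ell(I)$ and the cells of level $m$ are marked.

\emph{Claim. An island $I\neq\ZZ^d$ has at most one step. If it has the step $m$, the bit of a
shore cell $z$ is $1$ iff $\ell(z)\geq m$.}

Let $z$ be a shore cell, so that some $z_j$ is an endpoint of $I_j$. If $z+e_i\in I$ for some
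$i\neq j$, this is again a shore cell. Otherwise all other coordinates of $z$ are maximal. As
$d\geq 2$, either $z+e_j$ is then a shore cell, or it is outside $I$ and $\ell(z)=\max\ell(I)$. The
same holds downwards. So $z$ lies on a path of shore cells, with increments among the $e_i$, on
which $\ell$ takes every value of $\ell(I)$. Along this path the bit never decreases, and it
increases at each step of $I$. This proves the claim.

Suppose that $M$ does not halt on $k$. Consider $k+2$ consecutive land cells in direction $e_1$, of
which the second and the last are marked and those between them are not. Their island has two
steps, so it is $\ZZ^d$. A point containing such cells is therefore a point of $V$ of mode $k$.
Conversely, every point of $V$ of mode $k$ contains such cells within a bounded distance of the
origin. These points thus form a clopen invariant subset of $G_M$, which projects onto $Y$.

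Suppose that $M$ is total. Then every island has at most one step, including $I=\ZZ^d$. Given
$g\in G_M$ and $n\geq 1$, turn all cells outside $B_n$ into sea. Rules 1 and 2 still hold, and
cells of $B_{n-1}$ keep their shore status. It remains to assign the bits of each $I\cap B_n$.
\begin{itemize}
\item If $I$ has a step $m$, give a shore cell $z$ the bit $1$ iff $\ell(z)\geq m$. By the claim,
this agrees with the old bits.
\item If $I$ has no step, keep the old bits in $B_{n-1}$. Give a cell of $B_n\setminus B_{n-1}$ the
bit $1$ iff one of its coordinates equals $n$. These bits do not decrease along any $e_i$, and no
increase is required.
\end{itemize}
We obtain a finite point of $G_M$ that agrees with $g$ on $B_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(2) when $h(Y)=0$]
We first choose an SFT $W$ that has a morphism into $Y$ and a unique minimal subshift $N$. In case
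(b), take $W=N$ to be a minimal SFT. In case (c), we can take $W\subseteq Y$. Indeed, otherwise
every nonempty SFT inside $Y$ would contain two disjoint minimal subshifts, and hence two disjoint
nonempty SFTs approximating them. Iterating, compactness would give uncountably many disjoint
nonempty subshifts of $Y$, contrary to (c).

We show that $G_M\times W$ factors onto $Y$ iff $M$ is not total. If $M$ is not total, use the
factor map of Lemma~\ref{lem:islands} on its clopen invariant domain, and the morphism $W\to Y$ on
the complement.

Let $M$ be total, and suppose that $F\colon G_M\times W\to Y$ is a factor map. By
Lemma~\ref{lem:zero}, $F(G_M\times N)=F(\{0\}\times N)$, which is minimal. In case (b) this says
that $Y$ is minimal, a contradiction. In case (c), each minimal subshift of $Y$ is the image of a
minimal subshift of $G_M\times W$, and the latter lies in $G_M\times N$. So $Y$ has only one
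minimal subshift, again a contradiction.
\end{proof}

\subsection{Targets of positive entropy}

As in~\cite{BPS10}, the obstruction will be the forced presence of large regions with little
entropy. An arbitrary target may have such regions itself, so ours must be abundant enough to
outweigh them. We tie their density to the rate at which the approximations of $h(Y)$ converge.
This comparison is in the spirit of the Ku\v{c}era--Slaman argument for r.e.\ reals~\cite{KS01}.

\begin{proof}[Proof of Theorem~\ref{thm:class}(2) when $h(Y)>0$]
Let $Y$ be a nearest-neighbor SFT over $\Sigma$, and let $h=h(Y)$.

\emph{Data depending only on $Y$.}
Let $\alpha_k$ be $2^{-kd}$ times the logarithm of the number of admissible patterns on a cube of
side $2^k$. This sequence is computable and nonincreasing, and tends to $h$ by (E1). Compute
rationals $a_k$ with $\alpha_k+2^{-k}<a_k<\alpha_k+2^{1-k}$. They decrease strictly to $h$, and
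\begin{equation}\label{eq:ak}
|L_{2^k}(Y)|\leq\exp(a_k2^{kd}).
\end{equation}
Fix an integer $\Lambda\geq 16/h$ and put $\rho_j=\Lambda(a_j-a_{j+1})$. Fix $j_0\geq 1$ with
$\sum_{j\geq j_0}\rho_j\leq 1/4$. For $j\geq j_0$, compute increasing primes $p_j$ with
$\rho_jp_j\geq 2^{j+3}$, and let
\[
D_j=\{i\in\ZZ : (i\bmod p_j)<\lceil\rho_jp_j\rceil\}.
\]
The density of $D_j$ is between $\rho_j$ and $2\rho_j$. So for each $k$ we can compute a sequence
$c^{(k)}\in\{\text{idle},\text{active}\}^\ZZ$ of period $2\prod_{j_0\leq j\leq k}p_j$ which is idle
on $D_j$ for $j_0\leq j\leq k$, and active on exactly half of each period. Finally, by (E2), fix a
nonempty SFT $W\subseteq Y$ with $h(W)<h/8$.

\emph{The reduction.}
Let $S_M$ be the set of pairs $(t,c)$, with $t\in K_M$ and
$c\in\{\text{idle},\text{active}\}^\ZZ$, such that:
\begin{itemize}
\item if $t$ contains $10^{k-1}1$, then $c$ is a translate of $c^{(k)}$;
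\item if $t$ contains $0^j$ with $j\geq j_0$, then $c$ is idle on some translate of $D_j$.
\end{itemize}
Each $c^{(k)}$ and each $D_j$ has finitely many translates, so the $S_M$ are uniformly effective
subshifts. Every $t\in K_M$ of mode $k$ occurs, paired with $c^{(k)}$. Let $T_M$ be given by
Lemma~\ref{lem:control}, with $h(T_M)<h/8$. A cell $z$ is called idle or active according to
$c_{z_1}$.

The SFT $X_M$ is $T_M\times W$ with an additional layer of pairs $(u_z,u'_z)\in\Sigma^2$, subject
to the following rules.
\begin{itemize}
\item The word $u_zu'_z$ is allowed by $Y$ in direction $e_1$.
\item Each of $u$ and $u'$ obeys the rules of $Y$ in the directions $e_2,\dots,e_d$.
\item If $z$ is idle, the pairs at $z$ and $z+e_1$ are equal.
\item If $z$ is active, the word $u'_zu_{z+e_1}$ is allowed by $Y$ in direction $e_1$.
\end{itemize}
We show that $X_M$ factors onto $Y$ iff $M$ is not total.

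\emph{Suppose that $M$ does not halt on $k$.}
The points of mode $k$ form a clopen invariant subset of $X_M$. For such a point, define
$s\colon\ZZ\to\ZZ$ by $s(i+1)=s(i)+2$ if $c_i$ is active, and $s(i+1)=s(i)$ otherwise. The function
$s(i)-i$ is periodic, and we normalize its minimum to $0$. Its value at $i$ is then a local
function of $c$. The rules say exactly that there is a point $y\in Y$ with
\[
(u_{(i,v)},u'_{(i,v)})=(y_{(s(i),v)},\,y_{(s(i)+1,v)})\qquad(i\in\ZZ,\ v\in\ZZ^{d-1}).
\]
This $y$ is unique, it is given by a sliding block code, and every $y\in Y$ arises. On the rest of
$X_M$, use the projection to $W\subseteq Y$. Together these define a factor map.

\emph{Suppose that $M$ is total,} and that $F\colon X_M\to Y$ is a factor map of radius $r$. In
every point of $X_M$, and for every $j\geq j_0$, the sequence $c$ is idle on a translate of $D_j$.

Let $m=2^k$, with $k\geq j_0$ and $m\geq r$. Call a cube of side $m$ \emph{quiet} in $x\in X_M$ if
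all cells within distance $r$ of it are idle. On this neighborhood the layer of pairs is constant
along $e_1$. So the number of patterns that $F(x)$ can show on a quiet cube is at most
\begin{equation}\label{eq:quiet}
|L_{m+2r}(T_M\times W)|\cdot|\Sigma|^{2(m+2r)^{d-1}}\leq\exp(hm^d/2),
\end{equation}
provided that $k$ is large enough. Fix such a $k$.

Let $l\geq k$, let $n$ be a multiple of $mp_k\cdots p_l$, and cut a cube of side $n$ into cubes of
side $m$. For $k\leq j\leq l$, remove $2m$ sites from both ends of each interval of the idle
translate of $D_j$. These intervals have length at least $8m$, so what remains is a $p_j$-periodic
set of density at least $\rho_j/2$. A cell whose first coordinate lies in this set belongs to a
quiet cube. By the Chinese remainder theorem, the proportion of quiet cubes is at least
\[
1-\prod_{j=k}^l\Bigl(1-\frac{\rho_j}{2}\Bigr)\ \geq\ \frac14\sum_{j=k}^l\rho_j
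\ =\ \frac{\Lambda}{4}(a_k-a_{l+1})\ =:\ \tau .
\]
Quietness depends only on the first coordinate, so there are at most $2^{n/m}$ possible sets of
quiet cubes. Since $F$ is onto and $a_k>h/2$, the bounds~\eqref{eq:ak} and~\eqref{eq:quiet} give
\[
|L_n(Y)|\leq 2^{n/m}\exp\bigl(n^d(\tau h/2+(1-\tau)a_k)\bigr).
\]
Letting $n\to\infty$ and using $a_k>h$, we get $h\leq a_k-\tau h/2$. Letting $l\to\infty$ gives
\[
h\leq a_k-\frac{\Lambda h}{8}(a_k-h)\leq a_k-2(a_k-h),
\]
that is, $a_k\leq h$. This is a contradiction.
\end{proof}

\section{Factors of full shifts}\label{S:full}

The third quantifier in the factorization problem comes from the undecidability of the language of
the target. For a full shift source in the plane, a $\Sigma^0_1$ condition is enough to make this
language enumerable.

Let $d=2$ and $X=\Gamma^{\ZZ^2}$, and let $Y$ be a nearest-neighbor SFT. Let $F\colon X\to Y$ be a
morphism of radius $r$. Fix $a\in\Gamma$, and let $o$ be the symbol of the image of the uniform
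configuration $a$. Put $\lambda=|\Gamma|^{(2r+1)^2}$ and $n=\lambda+2r+2$.

\begin{lemma}\label{lem:strip}
Suppose that every extensible $n$-block of $Y$ has a preimage under $F$. Then every extensible
pattern of $Y$ occurs in a point of $Y$ which equals $o$ outside finitely many rows.
\end{lemma}
\begin{proof}
Let $y\in Y$ and $j\in\ZZ$. We show that row $j$ can be made equal to $o$ by changing only rows
within distance $2r$ of it.

Let $u$ be a preimage of the $n$-block of $y$ centered at $(i,j)$. Suppose we modify $u$ inside the
rectangle
\[
[i-\lambda-r,\ i+r+1]\times[j-r,\ j+r].
\]
The image changes only within distance $2r$ of row $j$, and it does not change on the boundary of
the $n$-block. It is admissible, since $X$ is a full shift. So pasting it into $y$ gives a point of
$Y$. In particular, filling the rectangle with $a$ creates a run of $o$'s on
$[i-\lambda,i]\times\{j\}$.

Now suppose that $y$ has a run of $o$'s in row $j$ that contains $[i-\lambda,i]$, and take a
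preimage $u$ as above. Two of the $\lambda+1$ blocks of radius $r$ of $u$ centered on this segment
are equal, say those at $i_1<i_2$. In the rows within distance $r$ of $j$, redefine the columns
$i_2+r+1,\dots,i+r+1$ of $u$ in this order, each time copying the column $i_2-i_1$ places to the
left. Every $r$-block centered on $[i_2,i+1]\times\{j\}$ now equals one centered on
$[i_1,i_2-1]\times\{j\}$, so its image is $o$. The image in row $j$ to the left of $i_2$ is
unchanged. The run has thus been extended to $i+1$.

Starting arbitrarily far to the left, we can therefore make arbitrarily long centered runs. By
compactness, the whole row can be made equal to $o$. Do this for a row far above the given pattern
and for a row far below it. Then replace everything beyond these two rows by $o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
By Lemma~\ref{lem:strip} and compactness, $X$ factors onto $Y$ iff there is a local map $F$ such
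that:
\begin{enumerate}
\item $F(X)\subseteq Y$;
\item no $n$-block without a preimage is extensible in $Y$;
\item every block that occurs in a point of $Y$ equal to $o$ outside finitely many rows has a
preimage.
\end{enumerate}
Having a preimage is decidable. Condition 1 is $\Sigma^0_1$. So is condition 2, which concerns
finitely many blocks. The points of $Y$ equal to $o$ outside a given finite set of rows form a
one-dimensional SFT, whose language is uniformly decidable. Condition 3 is therefore $\Pi^0_1$, and
the whole statement is $\Sigma^0_2$.
\end{proof}

\end{document}
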